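\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}

\begin{document}

\title{Shortcuts to adiabaticity for trapped Bose gases beyond the Thomas-Fermi limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study theoretically the fast transfer of a three-dimensional Bose gas between two harmonic traps of arbitrary frequencies and orientations, in the presence of gravity. Only the curvature of the trap is varied, and the scattering length is fixed. We give an explicit modulation that accelerates the full Gross-Pitaevskii dynamics by any factor, with an error bounded by a constant over the number of modulation periods. From it we prove that, for any duration $t_f$, a single trap trajectory transfers the ground state to any prescribed accuracy for all repulsive interaction strengths up to any prescribed value. The same trajectory is exact for every eigenstate of the non-interacting gas and for the Thomas-Fermi condensate. Its peak frequency grows as $\ln(1/t_f)/t_f$. For a decompression under gravity, no exact shortcut has a slower growth, even for one atom.
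\end{abstract}

\section*{Introduction}

A shortcut to adiabaticity produces in a short time the state that a slow change of the Hamiltonian would have produced~\cite{Chen,RMP}. Schaff, Capuzzi, Labeyrie and Vignolo~\cite{Schaff} designed and realized such shortcuts for a gas that is decompressed while it sags under gravity. Their theory has three restrictions. The condensate is treated in the Thomas-Fermi (TF) approximation. The trajectory designed for it excites the thermal cloud along the trap axis. For a rotation of the trap under gravity, equations were obtained but no trajectory.

The first restriction is the most basic. In three dimensions the kinetic and interaction energies scale differently under a dilation. Exact scaling solutions therefore require a time-dependent scattering length~\cite{Muga,Wamba}, or a scale-invariant system such as the two-dimensional Bose gas or the unitary Fermi gas~\cite{Papoular}. At fixed scattering length, variational and effective scaling equations interpolate between the ideal and TF regimes~\cite{Huang20,Huang21,Mishra,Marinica}. The work closest to ours is that of Mishra, Busch and Fogarty~\cite{Mishra}, who treat anisotropic three-dimensional traps. Their trajectories depend on the interaction strength and rest on an approximate self-similarity, which they find to fail at very short times. Fast-forward methods~\cite{Masuda} and recent small-time control theorems for nonlinear Schr\"odinger equations~\cite{BCP,Nersesyan} use non-harmonic potentials. Exact fast rotations are known for a single particle~\cite{Lu}.

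Here we lift the three restrictions together, using harmonic traps only. We borrow two ideas. The first is \emph{Hamiltonian amplification}: Arenz \textit{et al}~\cite{Arenz} showed that rapidly alternating squeezing multiplies a class of quadratic Hamiltonians by a constant, which is a Bessel function for a sinusoidal drive. Cross-Kerr couplings can be amplified as well~\cite{Tiwari}. The second is the use of dilations to contract a slow control into a short time, due to Beauchard and Pozzoli for linear equations~\cite{BP}. Our new observation is that squeezing the three axes \emph{out of phase} can amplify the kinetic energy, the contact interaction and gravity by one and the same factor.

The first part of the article sets out the scaling properties of the gas. The second constructs the modulation and the shortcut. The third bounds the cost of any exact shortcut from below and discusses limitations, and the fourth gives further applications. The longer derivations are in the appendices.

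\section{Scaling properties of a three-dimensional Bose gas}

In this section we write the condensate dynamics in a dilated frame, describe its two finite-dimensional limits, and explain why ordinary scaling trajectories leave an error.

\subsection{The interacting condensate}

We set $\hbar$, the atomic mass and a reference frequency to one. The normalized wave function obeys the Gross-Pitaevskii equation (GPE)
\begin{equation}
i\partial_t\psi=\left[-\tfrac12\Delta+U+g|\psi|^2\right]\psi,\qquad
U=\tfrac12\,\mathbf r\cdot W(t)\mathbf r+\mathbf f\cdot\mathbf r .
\label{gpe}
\end{equation}
Here $g=4\pi Na_s\ge0$ for $N$ atoms of scattering length $a_s$, and $-\mathbf f$ is the force of gravity. Both are constant. The only control is the real symmetric matrix $W(t)$, whose eigenvalues may be transiently negative.

For $W>0$ the energy
\[
E_W[\psi]=\int\left(\tfrac12|\nabla\psi|^2+U|\psi|^2+\tfrac g2|\psi|^4\right)
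\]
has a unique positive normalized minimizer $\varphi_{W,g}$~\cite{LSY}. We denote by $\Sigma^k$ the space with norm $\|\psi\|_k=\sum_{|\mu|+|\nu|\le k}\|r^\mu\partial^\nu\psi\|_{L^2}$. Errors are measured by
\[
\mathrm{dist}(\psi,\varphi)=\min_\vartheta\|\psi-e^{i\vartheta}\varphi\|_1 ,
\]
which controls both the infidelity and the excess energy.

Let $B(t)=\mathrm{diag}(b_1,b_2,b_3)$ with $b_j>0$. The usual scaling transformation~\cite{Castin,Kagan} is
\begin{equation}
\psi(\mathbf r,t)=(\det B)^{-1/2}\,e^{\frac i2\mathbf r\cdot\dot BB^{-1}\mathbf r}\,\chi(\boldsymbol\rho,t),\qquad \boldsymbol\rho=B^{-1}\mathbf r .
\end{equation}
Without any approximation, it turns Eq.~\eqref{gpe} into
\begin{equation}
i\partial_t\chi=\Big[-\sum_j\frac{\partial_j^2}{2b_j^2}+\tfrac12\boldsymbol\rho\cdot\Omega\boldsymbol\rho+\sum_jb_jf_j\rho_j+\frac{g|\chi|^2}{b_1b_2b_3}\Big]\chi ,
\label{frame}
\end{equation}
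where $\Omega=B(\ddot B+WB)$. Since $W$ is free, $B$ and $\Omega$ can be chosen independently.

\subsection{The non-interacting gas and the Thomas-Fermi limit}
\label{sec:finite}

In both limits the centre of mass $z=(\mathbf q,\mathbf p)$ obeys $\dot{\mathbf q}=\mathbf p$, $\dot{\mathbf p}=-W\mathbf q-\mathbf f$. Its equilibrium is $z_W=(-W^{-1}\mathbf f,0)$. We write the flow as $z(t)=S(t)z(0)+d(t)$, with $S$ symplectic. For $g=0$ the same formula gives the Heisenberg operators.

\subsubsection{The non-interacting gas}

Label the eigenaxes $\mathbf e_j$ and frequencies $\omega_j$ of a trap $W>0$. Let $N_W$ be the symplectic map from $z$ to the three pairs $(\omega_j^{1/2}\mathbf e_j\cdot\mathbf q,\ \omega_j^{-1/2}\mathbf e_j\cdot\mathbf p)$. For a transfer from $W_0$ to $W_f$, define the covariance matrices
\begin{equation}
\Gamma_W=N_W^{-1}\Gamma_\circ N_W^{-T},\quad \Gamma_\circ=\mathrm{diag}(3,3,2,2,1,1),\quad \Gamma(t)=S\Gamma_{W_0}S^T .
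\end{equation}

Suppose that $\Gamma(t_f)=\Gamma_{W_f}$. Then the symplectic matrix $O=N_{W_f}SN_{W_0}^{-1}$ satisfies $O\Gamma_\circ O^T=\Gamma_\circ$, so it commutes with $\Gamma_\circ J$, where $J$ is the symplectic form. The eigenvalues $\pm3i,\pm2i,\pm i$ of $\Gamma_\circ J$ are simple, so $O$ is a rotation within each pair. If in addition $z_{W_0}$ is sent to $z_{W_f}$, the evolution maps the three number operators of the first trap to those of the second. Every eigenstate $|n_1,n_2,n_3\rangle$ is then transferred exactly, up to a phase.

This argument also shows that the stabilizer of $\Gamma_\circ$ has dimension three. Hence $\Gamma$ moves on a manifold of dimension $21-3=18$.

\subsubsection{The Thomas-Fermi condensate}

In the TF approximation the density is proportional to $[R^2-|D^{-1}(\mathbf r-\mathbf q)|^2]_+$, with $R^5=15g/4\pi$ and
\begin{equation}
\ddot D+WD=D^{-T}/\det D .
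\label{tf}
\end{equation}
This is the matrix scaling equation of Ref.~\cite{Schaff} in another normalization. Its Lagrangian is $\frac12\mathrm{tr}(\dot D\dot D^T)-\Phi$, where
\[
\Phi=\tfrac12\mathrm{tr}(WQ)+(\det Q)^{-1/2},\qquad Q=DD^T .
\]
Multiplying $D$ on the right by a rotation is a symmetry. Its conserved momentum $D^T\dot D-\dot D^TD$ vanishes for a cloud initially at rest, so that $\Lambda=\dot DD^{-1}$ is symmetric.

The motion thus reduces to that of $Q$ in the potential $\Phi$, with kinetic energy $\frac12\mathrm{tr}(\Lambda Q\Lambda)$, where $\dot Q=\Lambda Q+Q\Lambda$. The Hessian of $\Phi$ is positive definite, because that of $-\ln\det Q$ is. The minimum is $Q_W=(\det W)^{1/5}W^{-1}$.

We collect these variables in $y=(z,\Gamma,Q,\dot Q)$, a point of a manifold of dimension $6+18+12=36$, and write $y_W=(z_W,\Gamma_W,Q_W,0)$. \emph{A trajectory that sends $y_{W_0}$ to $y_{W_f}$ is an exact shortcut in both limits.} If $\mathbf f=0$, then $z$ stays zero and is omitted, and 36 becomes 30 in what follows.

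\subsection{The residual error of ordinary scaling trajectories}
\label{sec:floor}

In the polynomial schemes, such as the uniform decompression of Ref.~\cite{Schaff} or the trap ramps of Ref.~\cite{Mishra}, $B$ is a fixed function of $t/t_f$ and $\Omega$ is a fixed function of $B$. The coefficients of Eq.~\eqref{frame} then stay bounded as $t_f\to0$. Hence $\chi(t_f)=\chi(0)+O(t_f)$, and the final state tends to a dilated copy of the initial ground state $\varphi$.

Take $g>0$ and a uniform final dilation $b\neq1$. If the dilated copy were stationary in some harmonic trap, $\varphi$ would solve two stationary equations. Eliminating $\Delta\varphi$ between them shows that $g(1-1/b)\varphi^2$ would be a polynomial. This is impossible for a nonzero integrable function. The error of these schemes may be small, but it has a strictly positive limit as $t_f\to0$.

\section{Shortcuts to adiabaticity by modulation of the trap}

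To remove this error, $\chi$ must be able to change its shape in a very short time. We first show how to accelerate any evolution, and then choose the evolution to be accelerated.

\subsection{Acceleration of an arbitrary evolution}

\subsubsection{Scaling functions}

We look for scaling functions that are periodic in a phase $\theta$ and whose averages satisfy
\begin{equation}
\langle b_j^{-2}\rangle=\langle b_j\rangle=\langle(b_1b_2b_3)^{-1}\rangle=\lambda,\qquad j=1,2,3 .
\label{avg}
\end{equation}
Constant $b_j$ only allow $\lambda=1$. Let $I_0(x)=\langle e^{x\cos\theta}\rangle$ be the modified Bessel function. For an amplitude $a\ge0$, take
\begin{equation}
b_j(a,\theta)=\beta\,e^{a\cos[\theta+(j-2)\alpha]},\qquad \beta=\left[I_0(2a)/I_0(a)\right]^{1/3},
\label{bj}
\end{equation}
where the phase lag $\alpha(a)\in(0,\pi/3)$ is fixed by
\begin{equation}
I_0\big(a(1+2\cos\alpha)\big)=I_0(2a)^{4/3}\,I_0(a)^{-1/3}.
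\label{alpha}
\end{equation}
\ref{app:acc} shows that $\alpha$ exists and extends smoothly to $a=0$. The three averages in Eq.~\eqref{avg} are $\beta^{-2}I_0(2a)$, $\beta I_0(a)$ and $\beta^{-3}I_0(a(1+2\cos\alpha))$. All three equal
\begin{equation}
\lambda(a)=I_0(a)^{2/3}\,I_0(2a)^{1/3},
\end{equation}
which increases from 1 to infinity.

\subsubsection{Trap trajectory}

Let $W_r(\tau)$, $0\le\tau\le T$, be any smooth \emph{reference} trajectory, and let $0<t_f\le T$. Fix once and for all a smooth envelope $h$ on $[0,1]$ that vanishes near both ends, rises monotonically to 1, equals 1 on $[1/4,3/4]$, and falls monotonically. For $n\ge1$ modulation periods, put
\begin{equation}
a(t)=A\,h(t/t_f),\qquad\theta(t)=2\pi nt/t_f,\qquad\tau(t)=\int_0^t\lambda(a(t'))\,dt' .
\end{equation}
The condition $\tau(t_f)=T$ fixes $A\ge0$ uniquely. Imposing $\Omega=\lambda W_r$ gives the trap to be applied:
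\begin{equation}
W(t)=\lambda\,B^{-1}W_r(\tau(t))B^{-1}-\ddot BB^{-1}.
\label{trap}
\end{equation}
Near both ends $B$ is the identity, so that $W=W_r$ and $\psi=\chi$. The construction involves neither $g$, nor $\mathbf f$, nor the state of the gas.

\medskip\noindent\textbf{Result 1.} \textit{Let $\Psi$ and $\psi$ solve the GPE in the traps $W_r$ and \eqref{trap} respectively, from the same initial state in $\Sigma^6$. For $n\ge n_0$,}
\begin{equation}
\|\psi(t_f)-\Psi(T)\|_2\le C/n .
\label{err}
\end{equation}
\textit{The constants $C$ and $n_0$ depend only on upper bounds for $T$, $g$, $|\mathbf f|$, $\sup\|W_r\|$ and $\sup\|\Psi\|_6$, and not on $t_f$. If $W_r>0$, a bound of the same form holds for the final value of $y$. Moreover, with $C_0$ depending only on $h$,}
\begin{equation}
\|W(t)\|\le C_0\left(n^2+T^2\sup\|W_r\|\right)\frac{\ln^2(6T/t_f)}{t_f^2}.
\label{cost}
\end{equation}

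By Eq.~\eqref{avg}, the average of Eq.~\eqref{frame} over a period is $\lambda$ times the reference equation. The full derivation is in \ref{app:acc}. The error is uniform in $t_f$ because the coefficients of Eq.~\eqref{frame}, however large, have bounded time integrals.

\subsubsection{Example}
\label{sec:example}

When gravity is absent or compensated, the condition on $\langle b_j\rangle$ can be dropped. Result~1 then also holds for the simpler choice
\begin{equation}
b_j=\frac{e^{a\cos(\theta+2\pi j/3)}}{I_0(2a)},\qquad\lambda=I_0(2a)^3 .
\label{simple}
\end{equation}
Here $b_1b_2b_3=1/\lambda$ does not oscillate. The compression amplifies the interaction, and the deformation at constant volume supplies the missing kinetic energy. For $a=1$ one has $\lambda\simeq11.8$, with each $b_j$ between $0.16$ and $1.2$.

\subsection{One shortcut for all interaction strengths}

We can now state the main result.

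\medskip\noindent\textbf{Result 2.} \textit{Let $W_0$ and $W_f$ be any positive definite matrices, with any labelling of their eigenaxes. Fix $\mathbf f$, $g_{\max}\ge0$ and $\delta>0$. There is a constant $K$ such that, for every $t_f\in(0,1]$, a smooth trajectory $W(t)$ from $W_0$ to $W_f$ has all of the following properties.}
\begin{enumerate}
\item \textit{For every $g\in[0,g_{\max}]$, the solution of the full GPE starting from $\varphi_{W_0,g}$ satisfies $\mathrm{dist}(\psi(t_f),\varphi_{W_f,g})\le\delta$.}
\item \textit{Every eigenstate $|n_1,n_2,n_3\rangle$ of the non-interacting gas is sent exactly, up to a phase, to the final eigenstate with the same quantum numbers.}
\item \textit{In the TF approximation, the initial equilibrium is sent exactly to the final one, for every $g>0$.}
\item \textit{$\|W(t)\|\le K\ln^2(2/t_f)/t_f^2$.}
\end{enumerate}

\subsubsection{The reference trajectory}

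Take the third axis along $\mathbf f$, and introduce the intermediate trap $W_*=\mathrm{diag}(1,16,100)$. For a small $\eta>0$, the reference has three stages, of total duration $T=2/\eta+1$.

The first stage goes from $W_0$ to $W_*$ in a time $1/\eta$, along a fixed smooth path parametrized by $s=\eta\tau$. The frequencies are first brought to $(1,4,10)$ with the axes fixed. The axes are then rotated with the frequencies fixed. The path is constant near its ends. The third stage is the reverse of such a path from $W_f$ to $W_*$.

The second stage lasts one unit of time. Counting $\tau$ from its start,
\begin{equation}
W_r=W_*+\sum_{l=1}^{36}u_l\,w_l(\tau),
\label{trim}
\end{equation}
where the $w_l$ are smooth symmetric matrices supported inside $(0,1)$. Let $Y(y,u)$ be the state reached from $y$ after this stage. \ref{app:modes} shows that the $w_l$ can be chosen so that $\partial_uY(y_{W_*},0)$ is invertible.

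\subsubsection{Accuracy of the reference}

Let $y_1$ be the image of $y_{W_0}$ under the first stage, and $y_2$ the preimage of $y_{W_f}$ under the third. By \ref{app:ad}, both are within $O(\eta)$ of $y_{W_*}$. For small $\eta$, the implicit function theorem gives $u_\eta=O(\eta)$ such that $Y(y_1,u_\eta)=y_2$, with $\partial_uY$ invertible there.

Denote by $\Xi(u)$ the image of $y_{W_0}$ under the whole reference. Then $\Xi(u_\eta)=y_{W_f}$. There is also a closed ball $\mathcal B$, centred on $u_\eta$ and of radius at most $\eta$, on a neighbourhood of which $\Xi$ is a diffeomorphism.

For the full GPE, let $\mathcal E=E_{W_r}[\Psi]-E_{W_r}[\varphi_{W_r,g}]$ be the excess energy, which is initially zero. \ref{app:ad} proves three facts, uniformly for $g\le g_{\max}$ and for small $\mathcal E$, $\eta$ and $u$. First, across a slow stage,
\begin{equation}
\mathcal E_{\rm out}\le C(\mathcal E_{\rm in}+\eta^2).
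\label{adia}
\end{equation}
Second, the middle stage increases $\sqrt{\mathcal E}$ by at most $C|u|$. Third, the distance to the ground state is at most $C\sqrt{\mathcal E}$. Therefore
\begin{equation}
\mathrm{dist}(\Psi(T),\varphi_{W_f,g})\le C_1\eta\qquad(u\in\mathcal B,\ 0\le g\le g_{\max}),
\label{ref}
\end{equation}
with $C_1$ independent of $\eta$. We now fix $\eta$, small enough for the above and for $C_1\eta\le\delta/2$.

\subsubsection{The accelerated trajectory}

Apply Eq.~\eqref{trap} to this reference. The norm $\sup\|\Psi\|_6$ is bounded on the compact set $\mathcal B\times[0,g_{\max}]$ (\ref{app:acc}). Equations~\eqref{err} and \eqref{ref} thus give property (i) for all $u\in\mathcal B$, as soon as $n$ exceeds a value independent of $t_f$.

The remaining freedom in $u$ gives exactness, through a fixed-point argument that is standard in control theory. Let $\Xi_n(u)$ be the final value of $y$ for the accelerated trajectory. It is continuous in $u$. By Result~1 it is within $C/n$ of $\Xi(u)$, uniformly in $u\in\mathcal B$ and in $t_f$. For large $n$ the continuous map
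\[
u\mapsto u_\eta+u-\Xi^{-1}(\Xi_n(u))
\]
therefore sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, at which $\Xi_n(u)=\Xi(u_\eta)=y_{W_f}$. By Sec.~\ref{sec:finite}, this gives (ii) and (iii).

Finally, $T$, $n$ and the bound on $\|W_r\|$ do not depend on $t_f$, so Eq.~\eqref{cost} gives (iv). This proves Result~2.

\subsubsection{Examples}

Taking for $W_f$ a rotated copy of $W_0$ shows that the rotation under gravity posed in Ref.~\cite{Schaff} has an exact solution, for any angle and in an arbitrarily short time. For the decompression of that work, the TF condensate and the non-interacting thermal cloud are now both left stationary along all three axes.

The 36 numbers $u_l$ are defined implicitly, but they serve only for (ii) and (iii). Properties (i) and (iv) already follow from Eqs.~\eqref{err}, \eqref{cost} and \eqref{adia} if $W_r$ is any sufficiently slow interpolation from $W_0$ to $W_f$ through positive matrices. The trajectory is then explicit. If the two traps share their axes, it involves only the three frequencies:
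\[
\omega_j^2(t)=\lambda\,\omega_{r,j}^2(\tau(t))/b_j^2-\ddot b_j/b_j .
\]

\section{The cost of a shortcut}

\subsection{A lower bound in the presence of gravity}

Consider any trajectory from $W_0$ to $W_f$, with $\|W(t)\|\le\omega_m^2$ on $[0,t_f]$, that transfers the ground state of a single atom exactly. Define the norm
\[
|z|_W^2=\mathbf q\cdot W^{1/2}\mathbf q+\mathbf p\cdot W^{-1/2}\mathbf p .
\]
The ground-state Wigner function is proportional to $\exp(-|z-z_W|_W^2)$, and it is carried by the classical flow. Exact transfer thus requires $|Sz|_{W_f}=|z|_{W_0}$ for all $z$, and $z_{W_f}=Sz_{W_0}+d$. By the triangle inequality,
\begin{equation}
|d|_{W_f}\ge\Delta_0\equiv\left|(\mathbf f\cdot W_f^{-3/2}\mathbf f)^{1/2}-(\mathbf f\cdot W_0^{-3/2}\mathbf f)^{1/2}\right| .
\end{equation}
If gravity is along an eigenaxis of both traps, as in Ref.~\cite{Schaff}, then $\Delta_0>0$ whenever the vertical frequency changes.

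The vector $d(t)$ is the motion that starts from rest at the origin. Since $|\ddot{\mathbf q}|\le\omega_m^2|\mathbf q|+|\mathbf f|$, its components obey
\[
|\mathbf q|\le|\mathbf f|\,\frac{\cosh\omega_mt-1}{\omega_m^2},\qquad|\mathbf p|\le|\mathbf f|\,\frac{\sinh\omega_mt}{\omega_m}.
\]
The final frequencies lie between their minimum $\omega_-$ and $\omega_m$. Hence $|d|_{W_f}^2\le2|\mathbf f|^2\sinh^2(\omega_mt_f)/(\omega_-\omega_m^2)$, and
\begin{equation}
\sinh(\omega_mt_f)\ge\kappa\,\omega_m,\qquad\kappa=(\omega_-/2)^{1/2}\Delta_0/|\mathbf f| .
\end{equation}
For $t_f<\kappa/\sinh1$ this excludes $\omega_mt_f\le1$. Inserting $\omega_m>1/t_f$ on the right-hand side then gives
\begin{equation}
\omega_m\ge\frac{\ln(2\kappa/t_f)}{t_f}.
\end{equation}
When $\Delta_0>0$, property (ii) alone therefore forces the growth allowed by (iv). At fixed $\delta$ and $g_{\max}$, transferring the interacting gas as well costs at most a constant factor in peak frequency.

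\subsection{Limitations}

For $0<g\le g_{\max}$ the transfer is arbitrarily accurate but not exact. We have not estimated how $n$ and $K$ grow as $\delta$ decreases or $g_{\max}$ increases, and the constants from our proof will be large. No simulation or experiment is reported here.

The results concern Eq.~\eqref{gpe}. In a real gas, the compression increases three-body losses and corrections to mean-field theory. The trap must also become expulsive, and must remain harmonic over the whole excursion of the cloud. These effects limit the usable $\lambda$. The choice \eqref{simple} is much milder than \eqref{bj}, which needs $a\simeq3$ to reach $\lambda\simeq12$.

\section{Further applications}

\subsection{Vortices, mixtures and thermal components}

Result~1 assumes nothing about the shape of the state. The same modulation therefore accelerates vortex motion and other out-of-equilibrium processes.

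Its proof uses only the fact that the nonlinearity is cubic, local and invariant under a common phase. It holds unchanged for finitely many components with the same mass and trap, provided the reference solution is bounded in $\Sigma^6$. This includes a condensate coupled to finitely many thermal orbitals in the Hartree-Fock approximation, whose mutual mean field is amplified by the same factor $\lambda$.

\subsection{Lower dimensions}

In two dimensions without gravity, the constant choice $b_j=\lambda^{-1/2}$ already balances the kinetic and interaction terms. This is the known scale invariance~\cite{Muga,Papoular}. In one dimension, the conditions $\langle b^{-2}\rangle=\langle b^{-1}\rangle=\lambda$ force $\lambda\le1$ by the Cauchy-Schwarz inequality. Our method then needs the transverse confinement, whose use for tuning the effective coupling was proposed by del Campo~\cite{delCampo}.

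\section{Conclusion}

The lack of scale invariance of the three-dimensional GPE can be compensated on average by modulating the three axes of the trap out of phase. Arbitrarily fast and accurate shortcuts between any two harmonic traps thus need neither the TF approximation nor a Feshbach resonance. One trajectory serves all atom numbers up to a chosen maximum and is exact in the ideal and TF limits. For a decompression under gravity, its peak frequency has the optimal dependence on the duration.

It remains open whether the transfer can be made exact at finite $g$, and whether expulsive phases can be avoided.

\appendix

\section{Demonstration of Eqs.~\eqref{err} and \eqref{cost}}
\label{app:acc}

\paragraph{The phase lag.}
Let $\ell=\ln I_0$. Its first two derivatives are the mean and variance of $\cos\theta$ with weight $e^{x\cos\theta}$. Thus $0<\ell'<1$ for $x>0$, and $0<\ell''\le1$. With $x=a(1+2\cos\alpha)$, Eq.~\eqref{alpha} reads
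\[
3\ell(x)=4\ell(2a)-\ell(a).
\]
For $a>0$ the right-hand side exceeds $3\ell(2a)$. By convexity it is at most $\ell(a)+2\ell(3a)<3\ell(3a)$. There is therefore a unique solution with $2<x/a<3$, which determines $\alpha$.

Near zero, $\ell(x)=x^2/4+\dots$ is analytic in $x^2$, so $x/a$ is smooth at $a=0$, with value $\sqrt5$. At infinity $\ell(x)\sim x$, so $x/a\to7/3$. Hence $x/a$ stays in a compact subset of $(2,3)$.

Differentiating the equation twice shows that $x'$ and $x''$ are bounded for $a\ge1$. Consequently $\alpha'$ and $\alpha''$ are $O(1/(1+a))$. The functions $v_j=\ln b_j$ then satisfy
\begin{equation}
|\partial_av_j|+|\partial_a^2v_j|+|\partial_a\partial_\theta v_j|\le C,\qquad|\partial_\theta v_j|,\ |\partial_\theta^2v_j|\le a .
\label{vj}
\end{equation}
These bounds are immediate for the choice \eqref{simple}, to which the rest of this appendix also applies once the terms in $\mathbf f$ are omitted.

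\paragraph{The trap strength.}
Since $h=1$ on half of the interval, $\lambda(A)\le2T/t_f$. Since $\cos\theta\ge1/2$ on a third of the circle, $\lambda(A)\ge I_0(A)\ge e^{A/2}/3$. Thus $A\le2\ln(6T/t_f)$. By Eq.~\eqref{vj},
\[
|\ddot b_j/b_j|\le|\ddot v_j|+\dot v_j^2\le C(1+A)^2n^2/t_f^2 .
\]
Also, using $I_0(x)\sim e^x/\sqrt{2\pi x}$,
\[
\lambda b_j^{-2}\le\lambda^2e^{2a}/I_0(2a)\le C(1+A)^{1/2}T^2/t_f^2 .
\]
Inserting these in Eq.~\eqref{trap} gives Eq.~\eqref{cost}.

\paragraph{The oscillating coefficients.}
Let $c_1,\dots,c_7$ denote the three $b_j^{-2}$, the three $b_j$, and $(b_1b_2b_3)^{-1}$. Each is positive and has mean $\lambda(a)$. By Eq.~\eqref{vj}, $|\partial_ac_k|\le Cc_k$. The function $F_k(a,\theta)=\int_0^\theta(c_k-\lambda)\,d\theta'$ is therefore periodic in $\theta$, with $|F_k|+|\partial_aF_k|\le C\lambda(a)$. By the chain rule,
\[
P_k(t)\equiv\int_0^t(c_k-\lambda)\,dt'=\frac{t_f}{2\pi n}\Big[F_k(a(t),\theta(t))-\int_0^t\dot a\,\partial_aF_k\,dt'\Big].
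\]
Now $\int|\dot a|\lambda\,dt=2\int_0^A\lambda\,da\le C\lambda(A)$, because $(\ln\lambda)'$ is bounded below by a positive constant for $a\ge1$. Hence
\begin{equation}
|P_k(t)|\le\epsilon\equiv CT/n,\qquad\int_0^{t_f}m\,dt\le8T+7\epsilon,\quad\text{where } m=\lambda+\sum_kc_k .
\label{Pk}
\end{equation}
Neither bound depends on $t_f$.

\paragraph{Regularity.}
For $k\ge2$, $\Sigma^k$ is an algebra, and $\||\psi|^2\psi\|_k\le C\|\psi\|_{L^\infty}^2\|\psi\|_k$. The propagator of a Hamiltonian of degree two acts on positions and momenta through the classical affine flow. Its norm on $\Sigma^k$ is therefore bounded by a polynomial in the coefficients of that flow. For the linear part of Eq.~\eqref{frame}, these coefficients are at most $\exp(C\int m\,dt)$. That propagator is thus bounded independently of $t_f$.

We use the following theorem of Carles~\cite{Carles}. For $g\ge0$, $W$ of class $C^1$ and an initial state in $\Sigma^1$, Eq.~\eqref{gpe} has a unique global solution with $\psi$, $\nabla\psi$ and $\mathbf r\psi$ in $C(\mathbb R;L^2)\cap L^{8/3}_{\rm loc}(\mathbb R;L^4)$.

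By Sobolev embedding, $\|\psi\|_{L^\infty}^2$ is then locally integrable in time. Duhamel's formula and Gronwall's lemma show that regularity in $\Sigma^k$ persists. They also show that, for initial states in $\Sigma^8$, the solution in $C([0,T];\Sigma^6)$ depends continuously on the state, on $g$ and on $W_r$. Ground states are continuous in $g$ in every $\Sigma^k$ (\ref{app:ad}). This gives the uniform bound on $\|\Psi\|_6$ used in the main text.

\paragraph{Averaging.}
Write Eq.~\eqref{frame} as
\begin{equation}
i\partial_t\chi=\lambda V\chi+\sum_kc_kX_k(\chi),\qquad V=\tfrac12\boldsymbol\rho\cdot W_r(\tau(t))\boldsymbol\rho ,
\label{abstract}
\end{equation}
where the $X_k(\chi)$ are $-\frac12\partial_j^2\chi$, $f_j\rho_j\chi$ and $g|\chi|^2\chi$. The function $\chi_0(t)=\Psi(\tau(t))$ solves the same equation with every $c_k$ replaced by $\lambda$. Put
\[
\chi_1=-i\sum_kP_kX_k(\chi_0).
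\]
Since $\dot P_k=c_k-\lambda$, the sum $\chi_0+\chi_1$ solves Eq.~\eqref{abstract} up to the remainder
\[
\mathcal R=\sum_kP_k\,\partial_tX_k(\chi_0)-\lambda V\chi_1-\sum_kc_k\left[X_k(\chi_0+\chi_1)-X_k(\chi_0)\right].
\]
Take $\epsilon\le1$. We have $\|\chi_1\|_4\le C\epsilon$ and $\|\partial_t\chi_0\|_4\le C\lambda$, so $\|\mathcal R\|_2\le C\epsilon\,m(t)$.

The difference $\xi=\chi-\chi_0-\chi_1$ vanishes at $t=0$. As long as $\|\xi\|_2\le1$, Duhamel's formula with the linear propagator gives
\[
\|\xi(t)\|_2\le C\int_0^tm\,(\|\xi\|_2+\epsilon)\,dt' .
\]
By Gronwall's lemma and Eq.~\eqref{Pk}, $\|\xi\|_2\le C\epsilon$. For $n\ge n_0$ this is below 1, so the bound holds up to $t_f$. There $\psi=\chi$ and $\chi_0=\Psi(T)$, which proves Eq.~\eqref{err}.

\paragraph{The finite-dimensional variables.}
Set $\tilde{\mathbf q}=B^{-1}\mathbf q$, $\tilde{\mathbf p}=B\mathbf p-\dot B\mathbf q$, $\tilde D=B^{-1}D$ and $\Pi=B\dot D-\dot BD$. These coincide with the original variables at both ends, and
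\begin{align*}
\dot{\tilde{\mathbf q}}&=B^{-2}\tilde{\mathbf p},&\dot{\tilde{\mathbf p}}&=-\lambda W_r\tilde{\mathbf q}-B\mathbf f,\\
\dot{\tilde D}&=B^{-2}\Pi,&\dot\Pi&=-\lambda W_r\tilde D+(\det B)^{-1}\tilde D^{-T}/\det\tilde D .
\end{align*}
The columns of $S$ obey the first line with $\mathbf f=0$. This system is linear in $\lambda$ and the $c_k$, like Eq.~\eqref{abstract}, with vector fields that are smooth where $\det\tilde D>0$.

For $W_r>0$, the energy of Eq.~\eqref{tf} grows at most exponentially in $\tau$. The reference solution therefore stays in a compact subset of that domain. The same corrector and the same Gronwall estimate, in a neighbourhood of this subset, give an error $C\epsilon$. The constant is uniform for $u\in\mathcal B$.

\section{Demonstration of the adiabatic estimates}
\label{app:ad}

Adiabatic theorems for the GPE were proved by Gang and Grech~\cite{Gang} and, for repulsive gases in confining traps, by Bachmann and Schraven~\cite{Bachmann}. We need a version that tolerates an initial error and is uniform in $g$, so we include a proof.

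\paragraph{Ground states.}
Write $\varphi=\varphi_{W,g}$, let $\mu$ be its chemical potential, and put $L=-\frac12\Delta+U+g\varphi^2-\mu$. This operator has discrete spectrum, and $L\varphi=0$ with $\varphi>0$. Hence zero is its lowest eigenvalue and is simple. For a normalized $\Psi$, expanding the square shows that
\begin{equation}
\mathcal E=\langle\Psi|L\Psi\rangle+\frac g2\int\sigma^2,\qquad\sigma=|\Psi|^2-\varphi^2 .
\label{excess}
\end{equation}

The linearization of the stationary equation and of the normalization is
\[
(\delta\varphi,\delta\mu)\mapsto\big((L+2g\varphi^2)\delta\varphi-\varphi\,\delta\mu,\ 2\langle\varphi|\delta\varphi\rangle\big).
\]
On real functions, it is Fredholm of index zero from $\Sigma^2\times\mathbb R$ to $L^2\times\mathbb R$. It is injective because $L>0$ on $\varphi^\perp$. The implicit function theorem gives a smooth branch of solutions in $(W,g)$. Zero remains the lowest eigenvalue of $L$ along it, so by Eq.~\eqref{excess} the branch consists of ground states. Iterating the stationary equation gives smoothness in every $\Sigma^k$. In particular, the gap of $L$ is uniform on compact sets of parameters.

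Choose the phase of $\Psi$ so that $\langle\varphi|\Psi\rangle\ge0$, and write $\Psi=\varphi+\xi$. By Eq.~\eqref{excess} and the gap, the part of $\Psi$ orthogonal to $\varphi$ obeys $\|\Psi_\perp\|_1^2\le C\mathcal E$. Moreover $1-\langle\varphi|\Psi\rangle\le\|\Psi_\perp\|_{L^2}^2$. Thus
\begin{equation}
\|\xi\|_1\le C\sqrt{\mathcal E},\qquad\langle\varphi|\xi\rangle=O(\mathcal E).
\label{coer}
\end{equation}
From now on $\mathcal E\le1$.

\paragraph{The middle stage.}
The Hellmann-Feynman theorem gives $d\mathcal E/d\tau=\int\sigma\,\partial_\tau U$, where $\sigma=2\varphi\,\mathrm{Re}\,\xi+|\xi|^2$. During the stage \eqref{trim} this is at most $C|u|\sqrt{\mathcal E}$. Hence $\sqrt{\mathcal E}$ grows by at most $C|u|$.

\paragraph{The slow stages.}
Let a prime denote $d/ds$. Differentiating the stationary equation gives $(L+2g\varphi^2)\varphi'=(\mu'-U')\varphi$. With Eq.~\eqref{coer},
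\begin{equation}
\frac{d\mathcal E}{d\tau}=\eta\,[M+O(\mathcal E)],\qquad M=-2\langle(L+2g\varphi^2)\varphi'|\mathrm{Re}\,\xi\rangle .
\label{dE}
\end{equation}
To leading order, $M$ is a time derivative. To see this, define
\[
G=2\,\mathrm{Im}\big[\langle\varphi'|\Psi\rangle\langle\Psi|\varphi\rangle\big],
\]
which does not depend on the phase of $\Psi$. Since $\langle\varphi'|\varphi\rangle=0$, we have $\langle\varphi'|\Psi\rangle=O(\sqrt{\mathcal E})$, and so $G=O(\sqrt{\mathcal E})$.

The GPE reads $i\partial_\tau\Psi=(L+\mu+g\sigma)\Psi$. In $dG/d\tau$ the terms in $\mu$ cancel, leaving
\begin{align*}
\frac{dG}{d\tau}={}&-2\,\mathrm{Re}\big[(\langle L\varphi'|\Psi\rangle+g\langle\varphi'|\sigma\Psi\rangle)\langle\Psi|\varphi\rangle\big]\\
&+2g\,\mathrm{Re}\big[\langle\varphi'|\Psi\rangle\langle\sigma\Psi|\varphi\rangle\big]
+2\eta\,\mathrm{Im}\big[\langle\varphi''|\Psi\rangle\langle\Psi|\varphi\rangle\big].
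\end{align*}
We use Eq.~\eqref{coer} and the embedding of $\Sigma^1$ in $L^2\cap L^6$. The first term is $M+O(\mathcal E)$. The second is $O(\mathcal E)$. The third is $O(\eta\sqrt{\mathcal E})$, because $\varphi$ and $\varphi''$ are real. Together with Eq.~\eqref{dE}, this gives
\begin{equation}
\Big|\frac d{d\tau}(\mathcal E-\eta G)\Big|\le C\eta\,(\mathcal E+\eta^2).
\label{lyap}
\end{equation}
For a large enough constant $C'$, the quantity $\mathcal E-\eta G+C'\eta^2$ is comparable to $\mathcal E+\eta^2$. Gronwall's lemma over a time $1/\eta$ gives Eq.~\eqref{adia}. For small $\mathcal E_{\rm in}$ and $\eta$, it also keeps $\mathcal E\le1$ throughout.

\paragraph{The centre of mass and the TF shape.}
Each is a mechanical system with coordinates $x$, momenta $p$, a kinetic energy that is positive and quadratic in $p$, and a potential $\Phi(s,x)$ with a nondegenerate minimum $x_s$. Near the minimum, the excess energy $\mathcal E$ is comparable to $|p|^2+|x-x_s|^2$.

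Let $H$ be the Hessian of $\Phi$ at $x_s$. Then $\nabla\partial_s\Phi(s,x_s)=-Hx_s'$ and $dp/d\tau=-H(x-x_s)+O(\mathcal E)$. Hence
\[
\frac{d\mathcal E}{d\tau}=\eta\,[\partial_s\Phi(s,x)-\partial_s\Phi(s,x_s)]=\eta\Big[x_s'\cdot\frac{dp}{d\tau}+O(\mathcal E)\Big].
\]
Equation~\eqref{lyap} follows with $G=x_s'\cdot p$. An equilibrium is therefore followed to within $O(\eta)$, in either direction of time.

\paragraph{The covariance matrix.}
Let $\zeta_j=(\omega_j^{1/2}\mathbf e_j\cdot\mathbf q+i\omega_j^{-1/2}\mathbf e_j\cdot\mathbf p)/\sqrt2$ be the instantaneous normal amplitudes. Under the linear flow $S$ they obey $d\zeta_j/d\tau=-i\omega_j\zeta_j$, plus smooth couplings of order $\eta$. A change of frequency couples $\zeta_j$ only to $\bar\zeta_j$. A rotation couples it only to $\zeta_k$ and $\bar\zeta_k$ with $k\ne j$, and takes place at the distinct frequencies $(1,4,10)$.

Once the phases $\int\omega_j\,d\tau$ are removed, every coupling thus oscillates at a frequency bounded away from zero. The amplitudes are bounded over a time $1/\eta$ by Gronwall's lemma. One integration by parts then shows that they change by $O(\eta)$. Since $\Gamma_\circ$ is invariant under these phases, $\Gamma$ follows $\Gamma_{W_r}$ to within $O(\eta)$, again in either direction of time.

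\section{Low-lying modes of the intermediate trap}
\label{app:modes}

We linearize the equations for $y$ about $y_{W_*}$, with $W=W_*+\delta W$ and $(\omega_1,\omega_2,\omega_3)=(1,4,10)$.

The centre of mass obeys
\[
\delta\ddot q_j+\omega_j^2\,\delta q_j=(|\mathbf f|/100)\,\delta W_{j3},
\]
which gives three dipole modes, at frequencies $1$, $4$ and $10$.

For $\Gamma$ we use the second moments of the $\zeta_j$. At equilibrium the only nonzero ones are $\langle|\zeta_j|^2\rangle=\gamma_j$, with $\gamma=(3,2,1)$. These three do not vary to first order under a symplectic map, because $\Gamma_\circ$ is invariant under the flows generated by the $|\zeta_j|^2$. The nine remaining complex moments are therefore local coordinates on the 18-dimensional manifold. They obey
\begin{align*}
i\frac d{d\tau}\langle\zeta_j\zeta_k\rangle&=(\omega_j+\omega_k)\langle\zeta_j\zeta_k\rangle+\frac{\gamma_k+\gamma_j}{2\sqrt{\omega_j\omega_k}}\,\delta W_{jk}&&(j\le k),\\
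i\frac d{d\tau}\langle\zeta_j\bar\zeta_k\rangle&=(\omega_j-\omega_k)\langle\zeta_j\bar\zeta_k\rangle+\frac{\gamma_k-\gamma_j}{2\sqrt{\omega_j\omega_k}}\,\delta W_{jk}&&(j<k).
\end{align*}
The frequencies are $2,8,20,5,11,14$ and $3,9,6$.

For the TF shape, write $Q_{W_*}=\mathrm{diag}(Q_1,Q_2,Q_3)$ and $\varepsilon_j=\delta Q_{jj}/2Q_j$. Equation~\eqref{tf} gives the scissors and compression modes, as in Ref.~\cite{Schaff}:
\begin{gather*}
\delta\ddot Q_{jk}+(\omega_j^2+\omega_k^2)\,\delta Q_{jk}=-(Q_j+Q_k)\,\delta W_{jk}\qquad(j<k),\\
\ddot\varepsilon_j+2\omega_j^2\varepsilon_j+\omega_j^2(\varepsilon_1+\varepsilon_2+\varepsilon_3)=-\delta W_{jj}.
\end{gather*}
The squared scissors frequencies are $17$, $101$ and $116$. The squared compression frequencies are the roots of
\[
x^3-351x^2+13728x-32000 .
\]
At $x=2,3,41,42$ this polynomial equals $-5940$, $6052$, $9738$ and $-500$. Its roots sum to 351, so they lie in $(2,3)$, $(41,42)$ and $(306,308)$.

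The eighteen frequencies are thus nonzero and distinct, and the 36 eigenvalues of the linearized system are simple. The equations above show that every mode is driven by at least one entry of $\delta W$. For the compression modes, this holds because the three $\delta W_{jj}$ are independent.

By the Hautus criterion~\cite{Sontag}, a linear system is controllable in any time if no left eigenvector of its matrix annihilates all the inputs. The linear map from $\delta W(\cdot)$ to the displacement of $y$ after unit time is therefore onto. It remains onto on the dense subspace of smooth controls supported inside $(0,1)$, since its range is finite-dimensional. Choosing the $w_l$ as preimages of a basis makes $\partial_uY(y_{W_*},0)$ invertible.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Chen} X. Chen, A. Ruschhaupt, S. Schmidt, A. del Campo, D. Gu\'ery-Odelin and J. G. Muga, Phys. Rev. Lett. \textbf{104}, 063002 (2010).
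\bibitem{RMP} D. Gu\'ery-Odelin \textit{et al}, Rev. Mod. Phys. \textbf{91}, 045001 (2019).
\bibitem{Schaff} J.-F. Schaff, P. Capuzzi, G. Labeyrie and P. Vignolo, New J. Phys. \textbf{13}, 113017 (2011); arXiv:1105.2119.
\bibitem{Muga} J. G. Muga, X. Chen, A. Ruschhaupt and D. Gu\'ery-Odelin, J. Phys. B \textbf{42}, 241001 (2009).
\bibitem{Wamba} E. Wamba, A. Pelster and J. R. Anglin, arXiv:1603.06626 (2016).
\bibitem{Papoular} D. J. Papoular and S. Stringari, Phys. Rev. Lett. \textbf{115}, 025302 (2015).
\bibitem{Huang20} T.-Y. Huang, B. A. Malomed and X. Chen, Chaos \textbf{30}, 053131 (2020).
\bibitem{Huang21} T.-Y. Huang, M. Modugno and X. Chen, arXiv:2107.07976 (2021).
\bibitem{Mishra} C. Mishra, T. Busch and T. Fogarty, arXiv:2411.18861 (2024).
\bibitem{Marinica} D. C. Marinica \textit{et al}, arXiv:2609.13497 (2026).
\bibitem{Masuda} S. Masuda and K. Nakamura, Proc. R. Soc. A \textbf{466}, 1135 (2010).
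\bibitem{BCP} K. Beauchard, R. Carles and E. Pozzoli, arXiv:2510.14461 (2025).
\bibitem{Nersesyan} V. Nersesyan, arXiv:2611.29569 and arXiv:2611.29575 (2026).
\bibitem{Lu} X.-J. Lu, I. Lizuain and J. G. Muga, arXiv:2203.04388 (2022).
\bibitem{Arenz} C. Arenz, D. I. Bondar, D. Burgarth, C. Cormick and H. Rabitz, Quantum \textbf{4}, 271 (2020).
\bibitem{Tiwari} A. Tiwari, C. Cormick and C. Arenz, arXiv:2602.16655 (2026).
\bibitem{BP} K. Beauchard and E. Pozzoli, arXiv:2407.05698 (2024).
\bibitem{LSY} E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A \textbf{61}, 043602 (2000).
\bibitem{Castin} Y. Castin and R. Dum, Phys. Rev. Lett. \textbf{77}, 5315 (1996).
\bibitem{Kagan} Yu. Kagan, E. L. Surkov and G. V. Shlyapnikov, Phys. Rev. A \textbf{54}, R1753 (1996).
\bibitem{delCampo} A. del Campo, EPL \textbf{96}, 60005 (2011).
\bibitem{Carles} R. Carles, Commun. Math. Sci. \textbf{9}, 937 (2011); arXiv:0910.4893.
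\bibitem{Gang} Z. Gang and P. Grech, arXiv:1508.02351 (2015).
\bibitem{Bachmann} S. Bachmann and S. Schraven, arXiv:2611.02231 (2026).
\bibitem{Sontag} E. D. Sontag, \textit{Mathematical Control Theory}, 2nd edn (Springer, 1998), chapter 3.
\end{thebibliography}

\end{document}
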